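\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem-non}{Main Theorem}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{general}{General Assumption}

\newcommand{\Oh}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title[Rigid Product-Quotients of Kodaira Dimension 1]
{Rigid Product-Quotients of Kodaira Dimension 1:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Gleissner and Kotonski described the rigid diagonal actions of finite
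groups on a product of $n-1$ elliptic curves and a curve of genus at least two,
and showed that for $n\geq 3$ the quotients have rigid resolutions. We give a
short, self-contained proof of their theorem. It uses no classification of
exceptional groups or generating triples, and no toric geometry. The rigidity of
the resolution comes down to the vanishing of $H^1(\CC^n\setminus\{0\},\Oh)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rigidity of a compact complex manifold $M$ means that all small deformations of
$M$ are isomorphic to $M$. By Kuranishi theory, it follows from the vanishing of
$H^1(M,\Theta_M)$, where $\Theta_M$ is the tangent sheaf. Bauer and Catanese
\cite{BC18} asked whether a rigid manifold of dimension $n\geq 3$ can have
Kodaira dimension $1$. Bauer and Gleissner \cite{BG20} found examples by
resolving a quotient of a product of curves by a group of order $21$.

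Bauer, Gleissner and Kotonski \cite{BGK22} then treated arbitrary finite groups.
An action of $G$ on $M$ is called \emph{rigid} if $H^1(M,\Theta_M)^G=0$. With
$\zeta_d:=\exp(2\pi i/d)$, their first main result reads as follows.

\begin{theorem-non}[\cite{BGK22}]
Let $n\geq 2$ and $Y=E_1\times\ldots\times E_{n-1}\times C$, with elliptic curves
$E_j$ and a curve $C$ of genus at least two. Suppose that a finite group $G$ acts
faithfully on every factor and that the diagonal action on $Y$ is rigid. Put
$X:=Y/G$. Then:
\begin{enumerate}
\item Either $E_j\simeq\CC/\ZZ[i]$ for all $j$, or $E_j\simeq\CC/\ZZ[\zeta_3]$
for all $j$.
\item $G\simeq A\rtimes\ZZ_d$ for an abelian group $A$ and some $d\in\{3,4,6\}$.
\item The action is not free. The points with non-trivial stabilizer are
isolated, and their images in $X$ are cyclic quotient singularities of type
\[
\tfrac1\ell(1,\ldots,1)\qquad\text{or}\qquad\tfrac1\ell(1,\ldots,1,\ell-1),
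\qquad \ell\mid d.
\]
For $n\geq d$, these singularities are canonical.
\item For $n\geq 3$, there is a resolution $\rho\colon\hat X\to X$ with
$H^1(\hat X,\Theta_{\hat X})=0$. For $n\geq d$, the rigid manifold $\hat X$ has
Kodaira dimension $1$.
\end{enumerate}
\end{theorem-non}

The hypothesis $n\geq3$ in (4) is implicit in the original statement (see
\cite[Proposition~7.2]{BGK22}), and Remark~\ref{rem:surfaces} shows that it is
necessary. The paper \cite{BGK22} goes on to classify certain minimal examples;
we do not revisit that classification. Our purpose is a simpler proof of the
theorem above. The original proof has two substantial steps, and we replace both.

The first step shows that an element of $G$ has the same linear part on all the
$E_j$. In \cite{BGK22}, this rests on a list of four exceptional groups, obtained
in \cite[Proposition~4.4]{BG21} from normal subgroups of Euclidean triangle
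groups, and on a classification of generating triples which excludes them. We
observe instead that if two translation subgroups differ, then one of them has
exponent at most three. This contradicts Hurwitz's formula for $C$ in a few lines.

The second step shows that the resolution stays rigid. In \cite{BGK22}, which
extends \cite{BG20}, one writes down the fan of the whole resolution and
determines its exceptional divisors and their canonical bundles. One then applies
the toric Euler sequence, rationality of the singularities, Demazure vanishing
and Serre duality. We look at just one weighted blow-up. The \v Cech complex of
its tangent sheaf turns out to be a direct summand of the \v Cech complex of a
trivial bundle on $\CC^n\setminus\{0\}$, so it has no first cohomology. Induction
then handles all isolated singularities $\frac1\ell(1,\ldots,1,a)$ at once. The
same coordinates prove canonicity, without the Reid--Shepherd-Barron--Tai
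criterion.

Several ingredients are due to others. The facts in Section~\ref{se2} are
standard and appear in \cite{BG21,BGK22}, and Corollary~\ref{cor:sing} is deduced
much as in \cite{BGK22}. The reduction to the direct images $\rho_*\Theta$ and
$R^1\rho_*\Theta$ is taken from \cite{BG20}; it is applied to partial resolutions
in \cite{GK24}. Inductive resolutions of cyclic quotient singularities in
arbitrary dimension go back to Fujiki \cite{Fuj74}, and our $\hat X$ is the
resolution of \cite{BGK22}. In a different context, Koll\'ar \cite[(40)]{Kol06}
had already resolved the singularities $\frac1\ell(1,\ldots,1,\ell-1)$ through
partial resolutions and compared the deformations before and after resolving.
Computing cohomology weight by weight is a classical method for singularities
with a $\CC^*$-action, cf.\ \cite{Pin77}. What we add are the proofs of
Propositions~\ref{prop:linear} and~\ref{prop:blowup}(2).

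Section~\ref{se2} extracts the two consequences of rigidity that we need.
Section~\ref{se3} determines the elliptic curves, the group and the
singularities. The resolution is treated in Section~\ref{se4}.


\section{Rigid Diagonal Actions}\label{se2}

\begin{general}
Throughout, $G$, $Y$ and $X$ satisfy the hypotheses of the Main Theorem. We write
$\mu_\ell$ for the group of $\ell$-th roots of unity.
\end{general}

An element $g\in G$ acts on $E_j=\CC/\Lambda_j$ by an affine map
\[
z_j\longmapsto\chi_j(g)z_j+b_j(g).
\]
The linear part $\chi_j\colon G\to\CC^*$ is a character whose values preserve
$\Lambda_j$. Hence its image is $\mu_{d_j}$ with $d_j\in\{1,2,3,4,6\}$, and
\begin{equation}\label{eq:curves}
E_j\simeq\CC/\ZZ[i]\quad\text{if } d_j=4,\qquad
E_j\simeq\CC/\ZZ[\zeta_3]\quad\text{if } d_j\in\{3,6\},
\end{equation}
see \cite[Chapter~III, Proposition~1.12]{Mir95}. The kernel $A_j:=\ker\chi_j$
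acts faithfully by translations, so it is abelian.

\begin{lemma}\label{le:order}
Every $g\in G\setminus A_j$ has a fixed point on $E_j$, and
$\ord(g)=\ord(\chi_j(g))$.
\end{lemma}

\begin{proof}
The point $b_j(g)/(1-\chi_j(g))$ is fixed. With this point as origin, $g$ is
multiplication by $\chi_j(g)$. The orders agree because the action on $E_j$ is
faithful.
\end{proof}

\begin{proposition}\label{prop:rigid}\
\begin{enumerate}
\item We have $\chi_j\chi_k\neq1$ for all $j,k$. In particular, $\chi_j^2\neq1$,
so $d_j\in\{3,4,6\}$.
\item The cover $C\to C/G$ has base $\PP^1$ and exactly three branch points. Its
ramification indices satisfy
\begin{equation}\label{eq:hurwitz}
\frac1{m_1}+\frac1{m_2}+\frac1{m_3}<1.
\end{equation}
The group $G$ is generated by elements $g_1,g_2,g_3$ of orders $m_1,m_2,m_3$,
each with a fixed point on $C$, such that $g_1g_2g_3=1$.
\end{enumerate}
\end{proposition}

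\begin{proof}
(1) By K\"unneth's formula, the Dolbeault class of
$d\bar z_k\otimes\partial/\partial z_j$ in $H^1(Y,\Theta_Y)$ is non-zero.
Pull-back by $g$ multiplies it by
$\overline{\chi_k(g)}\,\chi_j(g)^{-1}=(\chi_j\chi_k)(g)^{-1}$, and by rigidity it
is not invariant.

(2) K\"unneth's formula also embeds $H^1(C,\Theta_C)$ equivariantly in
$H^1(Y,\Theta_Y)$. Let $\gamma$ be the genus of $B:=C/G$, and let $\Delta$ be the
reduced branch divisor, of degree $r$. At a ramification point, the cover has the
form $w=t^m$, and the invariant vector fields are generated by
$t\partial_t=mw\partial_w$. So the invariant direct image of $\Theta_C$ is
$\Theta_B(-\Delta)$. Riemann--Roch and Hurwitz's formula give
\[
0=h^1(B,\Theta_B(-\Delta))\geq3\gamma-3+r
\qquad\text{and}\qquad
2\gamma-2+\sum_{\nu=1}^r\Big(1-\frac1{m_\nu}\Big)>0.
\]
This forces $\gamma=0$, $r=3$ and \eqref{eq:hurwitz}. For the $g_\nu$, take the
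monodromies of standard loops around the three branch points.
\end{proof}


\section{The Group and the Singularities of the Quotient}\label{se3}

We first compare the actions on the elliptic factors.

\begin{proposition}\label{prop:linear}
The characters $\chi_1,\ldots,\chi_{n-1}$ coincide.
\end{proposition}

\begin{proof}
It suffices to show that they have the same kernel. Indeed, they are then
faithful characters of one cyclic group of order $3$, $4$ or $6$. Two such
characters are equal or inverse to each other, and
Proposition~\ref{prop:rigid}(1) excludes the latter.

Suppose that $A_j\not\subset A_k$. We regard $A_j$ as an additive subgroup of
$E_j$ and put $\zeta:=\zeta_{d_j}$. Conjugation by $g\in G$ acts on $A_j$ as
multiplication by $\chi_j(g)$, so $A_j$ is a $\ZZ[\zeta]$-module. Since $\chi_k$
is invariant under conjugation, it is trivial on $(1-\zeta)A_j$. Hence it is
trivial on $pA_j$, where
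\[
p:=(1-\zeta)(1-\bar\zeta)=3,\,2,\,1\qquad\text{for}\qquad d_j=3,\,4,\,6,
\quad\text{respectively}.
\]
By Lemma~\ref{le:order} for $E_k$, every element of $A_j\setminus A_k$ is
therefore killed by $p$. These elements generate the abelian group $A_j$, as they
form the complement of a proper subgroup. Thus $pA_j=0$. Lemma~\ref{le:order} for
$E_j$ gives the orders of the elements outside $A_j$, and each case leads to a
contradiction:
\begin{itemize}
\item If $d_j=6$, then $A_j$ is trivial, although $A_j\not\subset A_k$.
\item If $d_j=3$, then $g^3=1$ for all $g\in G$, contrary to \eqref{eq:hurwitz}.
\item If $d_j=4$, then $g^4=1$ for all $g\in G$, and $g^2=1$ whenever
$\chi_j(g)=\pm1$. The latter applies to some $g_\nu$, because a product of three
numbers $\pm i$ cannot be $1$. So $\sum 1/m_\nu\geq\frac12+\frac14+\frac14$,
contrary to \eqref{eq:hurwitz}.\qedhere
\end{itemize}
\end{proof}

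From now on, we write $\chi$, $A$ and $d$ for $\chi_j$, $A_j$ and $d_j$.

\begin{corollary}\label{cor:group}
Parts (1) and (2) of the Main Theorem hold.
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{eq:curves}. By Lemma~\ref{le:order}, an element $s$
with $\chi(s)=\zeta_d$ has order $d$, so $G=A\rtimes\langle s\rangle$.
\end{proof}

\begin{corollary}\label{cor:sing}
The set of points of $Y$ with non-trivial stabilizer is finite and non-empty.
Their images in $X$ are singularities of type $\frac1\ell(1,\ldots,1,\pm1)$ with
$\ell\mid d$.
\end{corollary}

\begin{proof}
Each $g\neq1$ has only finitely many fixed points on each factor. Since the
$g_\nu$ generate $G$, one of them lies outside $A$. It has a fixed point on $C$
and, by Lemma~\ref{le:order}, on every $E_j$.

Let $H\neq1$ be the stabilizer of a point of $Y$. It meets the translation group
$A$ trivially, so $\chi$ identifies $H$ with $\mu_\ell$ for some $\ell\mid d$. In
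local coordinates linearizing the action, $H$ acts by $\chi$ on each $E_j$ and by
a faithful character on $C$. Since $\ell\in\{2,3,4,6\}$, this character is
$\chi^{\pm1}$.
\end{proof}

The remaining assertions of the Main Theorem are collected in the next statement,
whose proof occupies the last section.

\begin{theorem}\label{theo:res}
If $n\geq3$, then $X$ has a resolution $\rho\colon\hat X\to X$ with $\hat X$
projective and $H^1(\hat X,\Theta_{\hat X})=0$. If $n\geq d$, then $X$ has
canonical singularities and $\kappa(\hat X)=1$.
\end{theorem}


\section{Proof of Theorem~\ref{theo:res}}\label{se4}

We improve the singularities one step at a time. On a normal variety, $\Theta$
denotes the sheaf of derivations. It is reflexive, so its sections extend across
closed subvarieties of codimension at least two.

\begin{proposition}\label{prop:blowup}
Let $n\geq3$, let $0<a<\ell$ be coprime, and let $U=\CC^n/\mu_\ell$ be the
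quotient of type $\frac1\ell(1,\ldots,1,a)$. There is a projective birational
morphism $\beta\colon U'\to U$, which is an isomorphism over $U\setminus\{0\}$,
such that:
\begin{enumerate}
\item If $a=1$, then $U'$ is smooth. Otherwise, $U'$ has exactly one singular
point, of type $\frac1a(1,\ldots,1,-\ell)$.
\item $\beta_*\Theta_{U'}=\Theta_U$ and $R^1\beta_*\Theta_{U'}=0$.
\item If $n\geq\ell$, then the pull-back of a holomorphic pluricanonical form on
a punctured neighbourhood of $0\in U$ extends holomorphically to all smooth
points of $U'$ over $0$.
\end{enumerate}
\end{proposition}

The morphism $\beta$ is a weighted blow-up, and we recall its construction. Let
$\CC^*$ act on $W:=\CC^n\setminus\{0\}$ with weights
$(a_1,\ldots,a_n):=(1,\ldots,1,a)$. This grades the algebraic functions and
vector fields: $x_i$ has weight $a_i$ and $\partial/\partial x_i$ has weight
$-a_i$. A subscript will denote the part of a given weight. The subgroup
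$\mu_\ell$ acts freely on $W$, and its invariants are the sums of terms whose
weights are divisible by $\ell$. Let
\[
P:=W/\CC^*=\PP(1,\ldots,1,a),
\]
let $U'\subset U\times P$ be the closure of the graph of
$U\setminus\{0\}=W/\mu_\ell\to P$, and let $\beta$ be the first projection. Every
$\CC^*$-orbit has $0$ in its closure, so the exceptional set is the prime divisor
$D:=\{0\}\times P$.

For $\emptyset\neq I\subset\{1,\ldots,n\}$, put
$W_I:=\{x\in W\mid x_i\neq0\text{ for all }i\in I\}$, and let $V_I\subset U'$ be
the preimage of the affine open set $W_I/\CC^*\subset P$. Then $V_I$ is affine
and $V_I\setminus D=W_I/\mu_\ell$. The coordinate ring of $V_i:=V_{\{i\}}$ is
generated by $\Oh(U)$ and $\Oh(W_i)_0$, which gives
\begin{equation}\label{eq:charts}
\Oh(V_i)=\bigoplus_{k\geq0}\Oh(W_i)_{k\ell}.
\end{equation}
Indeed, a monomial of weight $k\ell\geq0$ in $\Oh(W_i)$ is the product of a
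monomial in $\Oh(U)$ and one in $\Oh(W_i)_0$. For $i<n$, split off $x_i^{k\ell}$.
For $i=n$, either the monomial already lies in $\Oh(U)$, or the exponent of $x_n$
is negative and we can split off a factor of degree $k\ell$ in
$x_1,\ldots,x_{n-1}$.

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
(1) By \eqref{eq:charts}, we have $V_1\simeq\CC^n$ with coordinates
\[
u:=x_1^\ell,\qquad y_j:=x_j/x_1^{a_j}\quad(2\leq j\leq n),
\]
and $D\cap V_1=\{u=0\}$. By symmetry, $V_2,\ldots,V_{n-1}$ are smooth as well. To
describe $V_n$, write $x_n=w^a$, and put $s_j:=x_j/w$ for $j<n$ and
$s_n:=w^\ell$. A monomial $x_1^{e_1}\cdots x_n^{e_n}$ of weight $k\ell$ equals
$s_1^{e_1}\cdots s_{n-1}^{e_{n-1}}s_n^k$. The exponents occurring in
\eqref{eq:charts} are exactly those with
\[
e_1,\ldots,e_{n-1},k\geq0\qquad\text{and}\qquad
e_1+\ldots+e_{n-1}-k\ell\equiv0\pmod a.
\]
So $V_n$ is the quotient of type $\frac1a(1,\ldots,1,-\ell)$. As $a$ and $\ell$
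are coprime, (1) follows. In particular, $U'$ is normal.

\smallskip
(2) A vector field on $V_I$ is the same as an element of
\[
\Theta(V_I\setminus D)=\bigoplus_{k\in\ZZ}\Theta(W_I)_{k\ell}
\]
without a pole along $D$. Since $D$ is irreducible, we may test for a pole in the
chart $V_1$. There, $u$ has weight $\ell$ and the $y_j$ have weight $0$, so a
field of weight $k\ell$ has the form
\[
u^k\Big(f_1(y)\,u\frac{\partial}{\partial u}
+\sum_{j=2}^nf_j(y)\frac{\partial}{\partial y_j}\Big)
\]
with Laurent polynomials $f_1,\ldots,f_n$. Poles of terms with different $k$
cannot cancel. A non-zero term has no pole along $u=0$ precisely when $k\geq0$,
or when $k=-1$ and $f_2=\ldots=f_n=0$. The second case means that the term is
$h\varepsilon$, where $h$ has weight $-\ell$ and
\[
\varepsilon:=\sum_{i=1}^na_ix_i\frac{\partial}{\partial x_i}
=\ell u\frac{\partial}{\partial u}
\]
is the Euler field. As $\varepsilon$ has no zeros on $W$, the field
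$h\varepsilon$ is regular on $W_I$ if and only if $h$ is. Therefore,
\[
\Theta(V_I)=\Oh(W_I)_{-\ell}\cdot\varepsilon\ \oplus\
\bigoplus_{k\geq0}\Theta(W_I)_{k\ell}.
\]
This decomposition is compatible with restrictions. Taking \v Cech cohomology for
the affine covers $\{V_i\}$ of $U'$ and $\{W_i\}$ of $W$, we obtain
\begin{equation}\label{eq:key}
H^q(U',\Theta_{U'})\simeq H^q(W,\Oh_W)_{-\ell}\ \oplus\
\bigoplus_{k\geq0}H^q(W,\Theta_W)_{k\ell}.
\end{equation}

For $q=1$, the right-hand side vanishes. Indeed, $\Theta_W$ is a trivial bundle,
and
\[
H^1(W,\Oh_W)=\bigoplus_{m\in\ZZ}H^1(\PP^{n-1},\Oh(m))=0
\]
because $n\geq3$ \cite[Theorem~III.5.1]{Har77}.

For $q=0$, note that all functions and vector fields on $W$ are polynomial. Their
weights are thus at least $-a>-\ell$. So the first summand in \eqref{eq:key} is
zero, and the second is all of $H^0(W,\Theta_W)^{\mu_\ell}=H^0(U,\Theta_U)$.
Since $U$ is affine, this proves (2).

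\smallskip
(3) By Hartogs' theorem, the form lifts to
$h(x)(dx_1\wedge\ldots\wedge dx_n)^{\otimes m}$ with $h$ holomorphic at
$0\in\CC^n$. In the coordinates of $V_1$,
\[
dx_1\wedge\ldots\wedge dx_n
=\tfrac1\ell\,x_1^{\,n-1+a-\ell}\;du\wedge dy_2\wedge\ldots\wedge dy_n.
\]
If $n\geq\ell$, the exponent of $x_1$ is non-negative. The coefficient of the
form is then locally bounded along $D\cap V_1$, so it extends holomorphically.
The remaining set $D\setminus V_1$ has codimension two in $U'$, and Hartogs'
theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:res}]
By Corollary~\ref{cor:sing}, the quotient map $\pi\colon Y\to X$ is unramified
outside a finite set. Vector fields extend across this set and its image, so
$\Theta_X=(\pi_*\Theta_Y)^G$ and
\[
H^1(X,\Theta_X)=H^1(Y,\Theta_Y)^G=0.
\]
Each singular point of $X$ has an analytic neighbourhood isomorphic to a
neighbourhood of $0\in U$, where $\ell\mid d$ and $a\in\{1,\ell-1\}$. Replacing
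it by its preimage in $U'$, we get a modification $X'\to X$. Direct images
$R^q\beta_*$ of coherent sheaves under proper morphisms commute with
analytification \cite[Expos\'e~XII, Th\'eor\`eme~4.2]{SGA1}, so
Proposition~\ref{prop:blowup}(2) also holds analytically. Leray's spectral
sequence yields
\[
H^1(X',\Theta_{X'})\simeq H^1(X,\Theta_X)=0.
\]
By Proposition~\ref{prop:blowup}(1), the singular point has either disappeared or
been replaced by a single one of smaller group order, to which the proposition
applies again. After finitely many steps, we reach a resolution
$\rho\colon\hat X\to X$ with $H^1(\hat X,\Theta_{\hat X})=0$. At each step,
$\Oh(-aD)$ is relatively ample, since near $D$ it is the pull-back of
$\Oh_P(a\ell)$. Hence $\hat X$ is projective.

Now let $n\geq d$. Then Proposition~\ref{prop:blowup}(3) applies at every step.
So every pluricanonical form on the smooth part of an open subset of $X$ extends
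to the preimage of this subset in $\hat X$. As $dK_X$ is Cartier, the
singularities of $X$ are canonical by definition \cite[(1.1)]{Rei87}. Moreover,
for every positive multiple $m$ of $|G|$,
\[
H^0(\hat X,\omega_{\hat X}^{\otimes m})
=H^0(X_{\mathrm{reg}},\omega^{\otimes m})
=H^0(Y,\omega_Y^{\otimes m})^G
\simeq H^0(C,\omega_C^{\otimes m})^G.
\]
The last step uses that $(dz_1\wedge\ldots\wedge dz_{n-1})^{\otimes m}$ is
$G$-invariant. The invariant $m$-canonical forms on $C$ are the $m$-canonical
forms on $C/G\simeq\PP^1$ with poles of order at most $m(1-1/m_\nu)$ at the three
branch points. Thus,
\[
h^0(\hat X,\omega_{\hat X}^{\otimes m})
=1+m\Big(1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}\Big),
\]
and \eqref{eq:hurwitz} shows that $\kappa(\hat X)=1$.
\end{proof}

Together with Corollaries~\ref{cor:group} and~\ref{cor:sing}, this proves the
Main Theorem.

\begin{rem}\label{rem:surfaces}
For $n=2$, no resolution $S$ of $X$ satisfies $H^1(S,\Theta_S)=0$. Indeed,
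$S\to C/G$ is an elliptic fibration, so $K_S^2\leq0$. Since $\chi\neq1$ and
$C/G\simeq\PP^1$, there is no non-zero invariant holomorphic $1$-form on $Y$, so
$q(S)=0$. Riemann--Roch now gives
$h^1(S,\Theta_S)\geq10(1+p_g(S))-2K_S^2>0$.
\end{rem}


\begin{thebibliography}{BGK22}

\bibitem[BC18]{BC18}
I.~Bauer and F.~Catanese, \emph{On rigid compact complex surfaces and manifolds},
Adv. Math. \textbf{333} (2018), 620--669.

\bibitem[BG20]{BG20}
I.~Bauer and C.~Gleissner, \emph{Fermat's cubic, Klein's quartic and rigid
complex manifolds of Kodaira dimension one}, Doc. Math. \textbf{25} (2020),
1241--1262.

\bibitem[BG21]{BG21}
I.~Bauer and C.~Gleissner, \emph{Towards a classification of rigid product
quotient varieties of Kodaira dimension 0}, arXiv:2101.06925.

\bibitem[BGK22]{BGK22}
I.~Bauer, C.~Gleissner and J.~Kotonski, \emph{On rigid manifolds of Kodaira
dimension 1}, arXiv:2212.05859.

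\bibitem[Fuj74]{Fuj74}
A.~Fujiki, \emph{On resolutions of cyclic quotient singularities}, Publ. Res.
Inst. Math. Sci. \textbf{10} (1974), 293--328.

\bibitem[GK24]{GK24}
C.~Gleissner and J.~Kotonski, \emph{The classification of rigid torus quotients
with canonical singularities in dimension three}, arXiv:2409.01050.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52,
Springer, 1977.

\bibitem[Kol06]{Kol06}
J.~Koll\'ar, \emph{Non-quasi-projective moduli spaces}, Ann. of Math. (2)
\textbf{164} (2006), 1077--1096.

\bibitem[Mir95]{Mir95}
R.~Miranda, \emph{Algebraic curves and Riemann surfaces}, Graduate Studies in
Mathematics 5, Amer. Math. Soc., 1995.

\bibitem[Pin77]{Pin77}
H.~Pinkham, \emph{Normal surface singularities with $\CC^*$ action}, Math. Ann.
\textbf{227} (1977), 183--193.

\bibitem[Rei87]{Rei87}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic
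geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc.,
1987, 345--414.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Mathematics 224, Springer, 1971.

\end{thebibliography}

\end{document}
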